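\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,amsfonts}

\title{On the branches and the local monodromy of Newton strata in $\mathrm{Bun}_G$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Red}{\mathrm{Red}}
\newcommand{\Sht}{\mathrm{Sht}}
\newcommand{\Hk}{\mathrm{Hk}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Spa}{\mathrm{Spa}\,}
\newcommand{\BC}{\mathrm{BC}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\sst}{\mathrm{ss}}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\RR}{\mathcal R}
\newcommand{\TT}{\mathcal T}
\newcommand{\VV}{\mathcal V}
\newcommand{\oo}{\mathcal O}
\newcommand{\BB}{\mathfrak B}
\newcommand{\XX}{\mathfrak X}
\newcommand{\MM}{\widetilde{\mathcal M}}

\newtheorem{thm}{Theorem}
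\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\begin{abstract}
The closure relations between the Newton strata of the stack of $G$-bundles on the Fargues-Fontaine curve are due to Hansen and Viehmann.

We determine, for every pair of strata, the branches of one along the other and the monodromy on each branch. The only constraints come from the determinant and from the Hodge-Newton decomposition. As a consequence we compute all gluing functors between Newton strata in degree zero.
\end{abstract}
\maketitle

\section{Introduction}
We study how one Newton stratum of $\Bun_G$ approaches another. We first fix the objects involved. Let $E$ be a non-archimedean local field of residue characteristic $p$ with absolute Galois group $\Gamma$. Let $C$ be a complete algebraically closed non-archimedean field containing the residue field of $E$. All v-stacks are taken over $\Spa C$. We write $X_S$ for the Fargues-Fontaine curve over a perfectoid space $S$, and $X=X_C$.

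Let $G$ be a quasi-split reductive group over $E$ whose derived group $G^\der$ is simply connected (for inner forms see Remark \ref{reminner}). Let $G^\ab=G/G^\der$, and denote by $\det\EE$ the $G^\ab$-bundle induced by a $G$-bundle $\EE$. We fix a Borel pair $T\subset B$ over $E$, with set of absolute simple roots $\Delta$. A standard Levi subgroup $M$ is always defined over $E$. We write $\Delta_M$ for its simple roots, $Q_M\supset B$ for the associated standard parabolic subgroup, and $P_M$ for the opposite one.

For $b\in B(G)$ let $\EE_b$ be the corresponding $G$-bundle and $\nu_b\in X_*(T)_{\mathbb Q}^\Gamma$ its dominant Harder-Narasimhan vector. For $GL_n$ this is the decreasing sequence of slopes of the vector bundle. Let $M_b$ be the centralizer of $\nu_b$. Then $\EE_b$ is induced from a semistable $M_b$-bundle $\FF_b$ of slope $\nu_b$, and $\FF_b\times^{M_b}Q_{M_b}$ is its Harder-Narasimhan reduction. We put $G_b(E)=\Aut(\FF_b)$.

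\begin{defn}\label{def1}
Let $\EE$ be a $G$-bundle and $\FF$ an $M$-bundle on $X$. We denote by $\Red(\EE,\FF)$ the v-sheaf of triples consisting of a $P_M$-bundle $\PP$ on $X_S$ and isomorphisms $\PP\times^{P_M}M\cong\FF$ and $\PP\times^{P_M}G\cong\EE$. For $b,b'\in B(G)$ let
$$Y(b',b)=\Red(\EE_{b'},\FF_b).$$
\end{defn}

For $GL_n$, a point of $Y(b',b)$ is a filtration of $\EE_{b'}$ whose graded pieces are identified with the semistable summands of $\EE_b$, taken in order of increasing slope. Omitting the second isomorphism, one obtains the chart $\MM_b\to\Bun_G$ of Fargues and Scholze (\cite{FS}, V.3), which plays the role of the strict henselization of $\Bun_G$ at $b$. Let $\MM_b^{b'}$ be the preimage of the Newton stratum of $b'$. Then $Y(b',b)\to\MM_b^{b'}$ is a torsor under the automorphism group of $\EE_{b'}$, an extension of $G_{b'}(E)$ by a connected group. Thus the connected components of $\MM_b^{b'}$ are the branches of the stratum $b'$ at $b$, and those of $Y(b',b)$ also record the monodromy on each branch.

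The space $Y(b',b)$ is non-empty if and only if $b'\le b$, that is, $\det\EE_b\cong\det\EE_{b'}$ and
$$\nu_b-\nu_{b'}=\sum_{\alpha\in\Delta}\theta_\alpha\alpha^\vee\qquad\text{with all }\theta_\alpha\geq0.$$
This is due to Birkbeck et al.~\cite{BFH} and Hansen \cite{Ha1} for $GL_n$, and to Viehmann \cite{Vi} in general. The problem solved here is to find the connected components.

\begin{defn}
A pair $b'\le b$ is called Hodge-Newton irreducible if $\theta_\alpha>0$ for all $\alpha\in\Delta$.
\end{defn}

For $GL_n$ this says that the two polygons meet only in their end points.

\subsection{The Hodge-Newton irreducible case}
A point of $Y(b',b)$ induces an isomorphism $\det\EE_b\cong\det\EE_{b'}$. These isomorphisms form a torsor under $G^\ab(E)$.

\begin{thm}\label{thm1}
Let $b'\le b$ be Hodge-Newton irreducible. Then all fibers of
$$Y(b',b)\longrightarrow{\rm Isom}(\det\EE_b,\det\EE_{b'})$$
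are non-empty and connected. In particular, $\MM_b^{b'}$ is connected.
\end{thm}

This is the analog for $\Bun_G$ of the conjecture of Rapoport and Viehmann \cite{RV} on the connected components of local Shimura varieties. For that conjecture see the work of Chen \cite{Ch}, of Gleason, Lim and Xu \cite{GLX}, and of Gleason and Louren\c co \cite{GL}. The two statements overlap if $G$ is split and $\EE_b$ is induced from $\oo(1)$ by a minuscule cocharacter. In that case $Y(b',b)$ is a quotient of an open part of a local Shimura variety of infinite level. Another early instance is Gross's theorem \cite{Gr} on the monodromy of a one-dimensional formal module whose height jumps by one. It corresponds to the degeneration of $\oo(1/h)$ to $\oo\oplus\oo(1/(h-1))$. For arbitrary $b$ we know of no earlier result.

For example, the extension spaces whose non-emptiness and dimension are determined in \cite{BFH} satisfy the following.

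\begin{cor}
Let $\VV'$ and $\VV''$ be semistable vector bundles on $X$, the first of smaller slope. Let $\VV$ be a vector bundle whose polygon lies below that of $\VV'\oplus\VV''$ and meets it exactly in the two end points. Then the space of extensions of $\VV''$ by $\VV'$ with middle term isomorphic to $\VV$ is connected.
\end{cor}

\begin{remark}\label{reminner}
Theorem \ref{thm1} also holds if $G$ is not quasi-split. Indeed, twist by the basic class $b_0$ with the same determinant as $b$. This identifies the fibers in the theorem with the spaces $Y$ for the simply connected group $G_{b_0}^\der$, and every simply connected group arises in this way from a quasi-split $G$.
\end{remark}

\subsection{The general case}\label{sec12}
Let $b'\le b$ be arbitrary and put
$$\Delta_0=\{\alpha\in\Delta\mid\theta_\alpha=0,\ \langle\alpha,\nu_{b'}\rangle>0\}.$$
For $GL_n$ these are the breakpoints of the polygon of $b'$ which lie on the polygon of $b$. Let $L\supset M_{b'}$ be the standard Levi subgroup with $\Delta_L=\Delta\setminus\Delta_0$. Let $L^+$ be the product of the simple factors of $L^\der$ having a simple root $\alpha$ with $\theta_\alpha>0$, and let $\overline L=L/L^+$.

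In Section \ref{sec6} we check the following facts. The bundle $\FF_b$ is induced from a semistable $(M_b\cap L)$-bundle of slope $\nu_b$, so that $M_b\cap Q_L$ twists to a parabolic subgroup $Q_b$ of $G_b$. This bundle and $\FF_{b'}$ induce isomorphic semistable $\overline L$-bundles. Their automorphism group $\overline J$ is a quotient both of $Q_b(E)$ and of $G_{b'}(E)$.

\begin{thm}\label{thm2}
For all $b'\le b$ there is a $G_b(E)\times G_{b'}(E)$-equivariant v-cover with connected fibers
$$Y(b',b)\longrightarrow G_b(E)\times^{Q_b(E)}\overline J.$$
In particular, the set of branches $\pi_0(\MM_b^{b'})$ is the flag manifold $G_b(E)/Q_b(E)$.
\end{thm}

The passage from $G$ to $L$ is a Hodge-Newton decomposition. Such decompositions go back to Katz \cite{Ka}. Their group-theoretic form is in \cite{Ko} and, for classes that are not basic in the Levi subgroup, in \cite{MV}. For bundles on $X$ see \cite{Ha2} and \cite{CFS}.

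\subsection{Gluing functors}
Let $\Lambda$ be a ring killed by an integer prime to $p$, and let $i_b$ be the inclusion of the stratum of $b$ into $\Bun_G$. By \cite{FS}, sheaves of $\Lambda$-modules on this stratum are smooth representations of $G_b(E)$, and the category of sheaves on $\Bun_G$ is glued from these pieces along the functors $i_b^*Ri_{b'*}$.

\begin{cor}\label{corglue}
Let $b'\le b$, let $\rho$ be a smooth representation of $G_{b'}(E)$ over $\Lambda$, and let $J^+$ be the kernel of $G_{b'}(E)\to\overline J$. Then
$$H^0(i_b^*Ri_{b'*}\rho)\cong{\rm Ind}_{Q_b(E)}^{G_b(E)}\big(\rho^{J^+}\big),$$
where the induction is smooth and unnormalized.
\end{cor}

Finiteness properties of the gluing functors are proved in \cite{HHS}, and computations for $GL_2$ are made in \cite{Mi}. We say nothing about their higher cohomology.

\medskip
Section \ref{sec2} contains criteria for connectedness and density. The proof of Theorem \ref{thm1} is an induction on the rank of $G$ which passes through three kinds of spaces. Parabolic reductions of semistable bundles control modifications of semistable bundles (Section \ref{sec3}). Both together, for Levi subgroups, control pairs of nearly transversal reductions for $G$ (Section \ref{sec4}). These in turn control parabolic reductions for $G$ (Section \ref{sec5}). Theorem \ref{thm2} and Corollary \ref{corglue} are deduced in Section \ref{sec6}.

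\section{Connectedness and density}\label{sec2}

From now on connected spaces are non-empty by definition. All our statements hold for every $C$, so they give geometric connectedness. Smooth means $\ell$-cohomologically smooth, for $\ell\neq p$. Smooth maps and torsors under locally profinite groups are universally open (\cite{Sch}, 23.11 and 10.13). For a parabolic subgroup $P$ with Levi quotient $M$, the map $\Bun_P\to\Bun_M$ is smooth (\cite{Ham}, Proposition 3.16).

The slope $\nu(\FF)$ of an $M$-bundle is the $M$-central element of $X_*(T)^\Gamma_{\mathbb Q}$ with $\deg\chi(\FF)=\langle\chi,\nu(\FF)\rangle$ for all $E$-rational characters $\chi$ of $M$. The group $M^\der$ is simply connected. Hence semistable $M$-bundles are classified by their $M^\ab$-bundles, and for semistable $\FF$ the map $\Aut(\FF)\to M^\ab(E)$ is surjective. We denote its kernel by $\Aut^1(\FF)$. For standard Levi subgroups $M\subset N$, the kernel of $M^\ab\to N^\ab$ is an induced torus, with the $\alpha^\vee$ for $\alpha\in\Delta_N\setminus\Delta_M$ as a basis of cocharacters. So $M^\ab(E)\to N^\ab(E)$ is surjective, and an $M^\ab$-bundle is determined by its slope and its $N^\ab$-bundle.

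For a $G^\ab$-bundle $d$ let $\BB_G(d)$ be the stack of $G$-bundles whose determinant is identified with $d$. Twisting by its unique semistable point $\EE$ identifies it with the stack of bundles under an inner form of $G^\der$. Its semistable locus is $[\Spa C/\Aut^1(\EE)]$ (\cite{FS}, III.4). If $G_1,\dots,G_r$ are the $E$-simple factors of $G^\der$, then $G$ is the fiber product over $G^\ab$ of the groups $G/\prod_{j\ne i}G_j$. Hence $\BB_G(d)$, and all spaces below in which determinants are fixed, are products indexed by the simple factors.

The chart $\MM_b$ is a successive extension of negative Banach-Colmez spaces, and so is connected. For an open pro-$p$ subgroup $K\subset G_b(E)$ the map $[\MM_b/K]\to\Bun_G$ is smooth, and $R\Gamma([\MM_b/K],A)=(i_b^*A)^K$ for every complex $A$ on $\Bun_G$ (\cite{FS}, V.3.6, V.3.7 and V.4.2). This is not affected by our base change to $C$ (\cite{Sch}, 19.5). By smooth base change,
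\begin{equation}\label{eqstalk}
H^0(i_b^*Ri_{b'*}\rho)^K=\{\text{locally constant maps }Y(b',b)\to\rho\}^{K\times\Aut(\EE_{b'})}.
\end{equation}
The same holds for $\BB_G(d)$.

\begin{lemma}\label{lemtop}
Let $W$ be a small v-stack.
\begin{enumerate}
\item Let $W'\to W$ be a v-cover or an open map, with connected geometric fibers. If $W$ is connected, so is $W'$.
\item Let a profinite group $K$ act on $W$. If $[W/K']$ is connected for all open $K'\subset K$, then $W$ is connected.
\item If $W$ is a smooth Artin v-stack, its connected components are open.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) An open and closed subset of $|W'|$ is a union of fibers, and $|W'|\to|W|$ is a quotient map (\cite{Sch}, 12.9).

(2) Let $A\subset W$ be open and closed. Over a quasi-compact space mapping to $[W/K]$, it is invariant under some open normal subgroup. Hence for each open normal $K'$ the set of points of $[W/K]$ over which $A$ is $K'$-invariant is open and closed. It is non-empty for some $K'$, and then $A$ descends to $[W/K']$.

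(3) We may pass to a smooth cover. A quasi-compact separated smooth diamond has finite $H^0(-,\mathbb F_\ell)$, by \cite{Sch}, 23.12 and duality.
\end{proof}

For a vector bundle $\VV$ on $X$ let $\BC(\VV)$ be its Banach-Colmez space of sections. If the slopes of $\VV$ are non-negative, it is a quotient of a product of $\deg\VV$ perfectoid open discs and a locally profinite set. Its dimension is then at most $\deg\VV$, where dimension means ${\rm dim.trg}$ as in \cite{Sch}, Section 21. If the slopes are positive, it is connected, partially proper and smooth of dimension $\deg\VV$ (\cite{FS}, II.3.5). The following argument is due to Hansen (\cite{Ha2}, Corollary 4.11).

\begin{lemma}\label{lempur}
\begin{enumerate}
\item Let $W\to\Bun_G$ or $W\to\BB_G(d)$ be smooth. Then the preimage $W^\sst$ of the semistable locus is dense, and it is connected if $W$ is.
\item Let $\VV$ have positive slopes. Let $A\subset\BC(\VV)$ be a closed generalizing subset covered by the images of finitely many diamonds of dimension less than $\deg\VV$. Then the complement of $A$ is connected.
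\end{enumerate}
\end{lemma}
\begin{proof}
(1) The stack $\Bun_G$ is smooth of dimension $0$, and the non-basic strata are smooth of negative dimension (\cite{FS}, IV.1.19 and IV.1.22). So $Ri_b^!\mathbb F_\ell$ lies in degrees $\ge2$ for non-basic $b$. Hence $j_*\mathbb F_\ell=\mathbb F_\ell$ for the inclusion $j$ of the semistable locus. By smooth base change the same is true on $W$.

(2) Let $n=\deg\VV$. As $A$ has dimension at most $n-1$, its compactly supported cohomology vanishes in degrees above $2n-2$ (\cite{Sch}, 21.11 and 21.16). Removing $A$ therefore does not change $H^{2n}_c$, and by duality it does not change $H^0$.
\end{proof}

In the next lemma $X$ is regarded as a scheme.

\begin{lemma}\label{lemmove}
Let $F\to X$ be smooth and projective, and let $s$ be a section such that $\TT=s^*T_{F/X}$ has positive slopes. Let $\Sigma\subset F$ be closed of codimension at least $2$, with $s^{-1}(\Sigma)$ finite. Then $s$ is a limit, in the space of sections, of sections which do not meet $\Sigma$.
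\end{lemma}
\begin{proof}
Cover the adic curve by two closed annuli $U_1$ and $U_2$. Over each of them identify a neighbourhood of $s$ with a relative polydisc. Sections near $s$ are then the zeros of an analytic map of $E$-Banach spaces, from a ball in $\TT(U_1)\times\TT(U_2)$ to $\TT(U_1\cap U_2)$. Its derivative is the \v Cech differential. This is surjective because $H^1(X,\TT)=0$, and it has a continuous section because $E$ is discretely valued. By the implicit function theorem, every $v\in H^0(X,\TT)$ is the derivative of an analytic family of sections $s_a$ with $s_0=s$, for small $a\in E$.

Let $y\in s^{-1}(\Sigma)$, and let $I$ and $\mathfrak a$ be the ideals of $\Sigma$ and of $s$ in $\oo_{F,s(y)}$. The initial ideal of $I$ in ${\rm gr}_{\mathfrak a}\oo_{F,s(y)}\cong\oo_{X,y}[z_1,\dots,z_r]$ has the same height as $I$, which is at least $2$. So it is not contained in the ideal generated by a uniformizer at $y$. Hence there is $f\in I\cap\mathfrak a^m$, for some $m$, whose initial form $f_m$ does not vanish identically on the fiber of $\TT$ at $y$. The bundle $\TT$ is globally generated and $E$ is infinite. We can therefore choose $v$ with $f_m(v(y))\neq0$ for all of the finitely many $y$.

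For $a\to0$ the functions $a^{-m}s_a^*f$ converge uniformly to $f_m(v)$ near $y$. So for small $a\neq0$ the section $s_a$ avoids $\Sigma$ over a fixed neighbourhood of $y$. The rest of the curve lies in a quasi-compact open set over which $s$ avoids $\Sigma$, and for small $a$ so does $s_a$.
\end{proof}

\section{Reductions and modifications of semistable bundles}\label{sec3}

Let $\delta$ be an isomorphism between the $G^\ab$-bundles induced by $\FF$ and $\EE$. We write $\Red^\delta(\EE,\FF)$ for the part of $\Red(\EE,\FF)$ which induces $\delta$. In the following proposition $\nu(\FF)$ need not be dominant.

\begin{prop}\label{propred}
Let $G^\der$ be $E$-simple and $M\neq G$. Let $\EE$ and $\FF$ be semistable, and assume that in $\nu(\FF)-\nu(\EE)=\sum\theta_\alpha\alpha^\vee$ we have $\theta_\alpha>0$ for all $\alpha\notin\Delta_M$. Then $\Red^\delta(\EE,\FF)$ is connected.
\end{prop}

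This is proved in Section \ref{sec5}. If $G^\der$ is not simple, then $\Red^\delta(\EE,\FF)$ is a product over the simple factors. A factor not contained in $M$ contributes a connected space. A factor contained in $M$ contributes a torsor under the corresponding factor of $\Aut^1(\FF)$. Replacing $B$ by its opposite gives the same statement for reductions to $Q_M$, with the signs of the $\theta_\alpha$ reversed.

\begin{lemma}\label{lemmon}
Let $G^\der$ be $E$-simple and assume Proposition \ref{propred} for $G$. Let $f:W\to\BB_G(d)$ be smooth, with $W$ connected and $W^\sst\neq W$. Then the fiber $\widetilde W$ of $f$ over the semistable point $\EE$ is connected.
\end{lemma}
\begin{proof}
The space $\widetilde W$ is smooth, and it is a torsor under $J=\Aut^1(\EE)$ over the connected stack $W^\sst$. So $\pi_0(\widetilde W)=J/J_0$ for an open subgroup $J_0$. Let $\rho=\mathbb F_\ell[J/J_0]$. Sending a point of $\widetilde W$ to its component defines a section $t$ of $\rho$ over $W^\sst$. By smooth base change $t$ is a section of $f^*j_*\rho$ over $W$, where $j$ is the inclusion of the semistable locus.

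By \eqref{eqstalk} and Proposition \ref{propred}, the inclusion $j_*(\rho^J)\subset j_*\rho$ is an equality at every non-semistable point. Thus $t$ takes values in $\rho^J$ near any point of $W\setminus W^\sst$. As $W^\sst$ is dense, some element of $J/J_0$ is fixed by $J$.
\end{proof}

\begin{lemma}\label{lemsht}
Let $G^\der$ be $E$-simple and assume Proposition \ref{propred} for $G$. Let $y_1,\dots,y_r$ be distinct closed points of $X$ and $\mu_1,\dots,\mu_r$ cocharacters, not all central. Let $d'$ be the modification of $d$ which they define, and let $\EE\in\BB_G(d)$ and $\EE'\in\BB_G(d')$ be semistable. Then the space $\Sht$ of modifications $\EE\dashrightarrow\EE'$ of type exactly $\mu_i$ at $y_i$, inducing the given modification $d\dashrightarrow d'$, is connected.
\end{lemma}
For one leg this is the basic case of the conjecture in \cite{RV}; compare \cite{Ch} and \cite{GLX}.
\begin{proof}
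Let $W$ be the space of all modifications of $\EE$ of the given type. It is a product of Schubert cells, hence connected. The Hecke stack is smooth over both of its factors, so $[W/K]\to\BB_G(d')$ is smooth for every compact open $K\subset\Aut^1(\EE)$. If $W$ contains a bundle which is not semistable, then $\Sht/K$ is connected for all $K$ by Lemma \ref{lemmon}, and we conclude by Lemma \ref{lemtop}(2). The same argument applies to the modifications of $\EE'$ of the inverse type.

Suppose that all modifications of both kinds are semistable. Say $m=\langle\beta,\mu_1\rangle\ne0$ for a root $\beta$, and let $t$ be a uniformizer at $y_1$. Since $m\beta^\vee=\mu_1-s_\beta\mu_1$, a modification by $\beta^\vee(t)^{\pm m}$ at $y_1$, in any trivialization, is a modification of the given type followed by one of the inverse type. By iteration, all modifications of $\EE$ by $\beta^\vee(t)^{mn}$ with $n\in\mathbb Z$ are semistable. But $\EE$ is generically trivial (\cite{FS}, III.3.1), so it has a reduction to $B$. Use a trivialization compatible with this reduction. Then its slope changes by $n$ times a non-zero multiple of the $\Gamma$-average of $\beta^\vee$. For suitable $n$ this contradicts semistability.
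\end{proof}

\section{Pairs of nearly transversal reductions}\label{sec4}

Let $M$ and $M'$ be standard Levi subgroups. Put $P=P_M$, $Q=Q_{M'}$, $H=M\cap M'$ and $I=\Delta\setminus(\Delta_M\cup\Delta_{M'})$. The codimension of a double coset $QwP$ is the minimal length of its representatives. Hence
$$\Omega=QP\cup\bigcup_{\alpha\in I}Qs_\alpha P$$
is open in $G$, and its complement has codimension at least $2$. The group $R=P\cap Q$ projects to the parabolic subgroups $R_M=M\cap Q$ of $M$ and $R_{M'}=M'\cap P$ of $M'$. Both have Levi quotient $H$, and a comparison of roots gives
\begin{equation}\label{eqR}
R\cong R_M\times_HR_{M'}.
\end{equation}

A $P$-reduction $\PP$ and a $Q$-reduction $\QQ$ of a $G$-bundle are called \emph{transversal} at the points where their relative position is $QP$. On this locus they are the same as an $R$-reduction. We call them \emph{nearly transversal} if, over each geometric point of the base, they are generically transversal and their relative position is everywhere in $\Omega$.

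\begin{lemma}\label{lemdense}
Let $\QQ$ be a $Q$-reduction of $\EE$. Let $\FF$ be a semistable $M$-bundle such that $\nu(\FF)$ is dominant with centralizer $M$. Then the reductions which are nearly transversal to $\QQ$ are dense in $\Red^\delta(\EE,\FF)$.
\end{lemma}
\begin{proof}
The space $\Red^\delta(\EE,\FF)$ is a torsor under a locally profinite group over an open part of the space of sections of $\EE/P$. So we may argue with sections and, after enlarging $C$, with a $C$-valued point $s$. The bundle $s^*T_{(\EE/P)/X}$ is a successive extension of semistable bundles of slopes $\langle\beta,\nu(\FF)\rangle>0$, for positive roots $\beta$ outside $M$. Apply Lemma \ref{lemmove} to the non-transversal locus in one closed fiber. This moves $s$ to a generically transversal section. Then apply it to the locus where the relative position is not in $\Omega$.
\end{proof}

Let $\FF$ and $\FF'$ be semistable bundles under $M$ and $M'$, and let $\delta$ be an isomorphism of their $G^\ab$-bundles. Let $Z$ be the stack of $G$-bundles with nearly transversal reductions $\PP$ and $\QQ$ and with isomorphisms
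$$\iota:\PP\times^PM\cong\FF,\qquad\iota':\QQ\times^QM'\cong\FF'$$
compatible with $\delta$. This is a variant of the Zastava spaces of \cite{BFGM}.

\begin{prop}\label{propZ}
Assume that $\nu(\FF)-\nu(\FF')=\sum\theta_\alpha\alpha^\vee$ with $\theta_\alpha>0$ for all $\alpha\in\Delta$. Assume Proposition \ref{propred} for all groups whose semisimple rank is at most the larger of those of $M$ and $M'$. Then $Z$ is connected.
\end{prop}
\begin{proof}
We construct an open map with connected fibers from $Z$ to a connected space $\XX$.

\emph{Step 1: the base.} Let $N$ be the standard Levi subgroup with $\Delta_N=\Delta\setminus I$. The kernel of $N^\ab\to G^\ab$ is the induced torus $\mathbb G_m^I$, which acts on $\mathbb A^I$. Through $\delta$, the ratio of the $N^\ab$-bundles of $\FF$ and $\FF'$ is a $\mathbb G_m^I$-bundle. Let $\mathcal A$ be the associated vector bundle. It is the direct image of a line bundle on the finite \'etale cover $X_I\to X$ defined by the $\Gamma$-set $I$. This line bundle has positive degree on each component, because $\theta_\alpha>0$.

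Let $\XX\subset\BC(\mathcal A)$ be the open set of sections $x$ which are non-zero on each component of $X_I$, and whose distinct zeros have distinct images in $X$. The sections vanishing on a component form a space of smaller dimension. The remaining points of the complement are obtained by choosing two points of $X_I$ over one point of $X$, which is a one-dimensional choice, and then a section of a bundle of degree $\deg\mathcal A-2$ with non-negative slopes. So $\XX$ is connected by Lemma \ref{lempur}(2).

A point $x\in\XX(S)$ defines a relative Cartier divisor $D\subset X_S$, and a section $\alpha$ of the \'etale scheme $I$ over the completion $\widehat D$ along $D$. Away from $D$, it is an isomorphism between the $N^\ab$-bundles of $\FF$ and $\FF'$ which lifts $\delta$. A point of $Z$ induces such an isomorphism on the transversal locus. Its components are the generalized principal minors which cut out the divisors $Qs_\alpha P$ in $\Omega$. This gives a map $Z\to\XX$. (If $I$ is empty, then $\XX$ is a point and $D$ is empty.)

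\emph{Step 2: a parametrization.} Fix a $\Gamma$-invariant pinning. For $\alpha\in I$ let $g_\alpha(\xi)$ be the image of $\left(\begin{smallmatrix}0&-1\\1&\xi\end{smallmatrix}\right)$ under the homomorphism $SL_2\to G$ attached to $\alpha$. For invertible $\xi$ we have
$$g_\alpha(\xi)=q(\xi)\,p(\xi),\qquad q(\xi)=u_\alpha(-\xi^{-1})\alpha^\vee(\xi)^{-1}\in Q,\quad p(\xi)=u_{-\alpha}(\xi^{-1})\in P.$$
The map $Q\times\mathbb A^1\times P\to G$, $(q,\xi,p)\mapsto qg_\alpha(\xi)p$, has image $QP\cup Qs_\alpha P$. It is smooth, since at $\xi=0$ the variable $\xi$ supplies the one missing root direction $-\alpha$.

Consider tuples $(x,\RR,\tau,\xi)$, where $x\in\XX$, $\RR$ is an $R$-bundle, $\tau$ is a trivialization of $\RR$ over $\widehat D$, and $\xi$ generates the ideal of $D$ on $\widehat D$. Let $\PP$ and $\QQ$ be the modifications at $D$ of $\RR\times^RP$ and $\RR\times^RQ$ which are trivialized over $\widehat D$ by $\tau p(\xi)$ and $\tau q(\xi)^{-1}$. They induce the same $G$-bundle because $g_\alpha(\xi)$ is integral, and they are nearly transversal. The $M$-bundle of $\PP$ is that of $\RR$. The $M'$-bundle of $\QQ$ is that of $\RR$, modified by $\alpha^\vee(\xi)$.

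Let $W$ be the stack of such tuples together with isomorphisms $\iota$ and $\iota'$ which induce $x$. The resulting map $W\to Z$ over $\XX$ is surjective on geometric points. Indeed, given $(\PP,\QQ)$, Hensel's lemma provides trivializations over $\widehat D$ with $e_\PP=e_\QQ\, g_\alpha(\xi)$. We then extend the $R$-reduction across $D$ by means of $\tau=e_\QQ\, q(\xi)$.

The construction depends only on $\tau$ and $\xi$ modulo a fixed power of the ideal of $D$. After this truncation the stack of tuples is smooth over $\XX\times\Bun_R$ (compare \cite{FS}, VI.1), and $\Bun_R$ is smooth by \eqref{eqR}. The choices of $(\iota,\iota')$ form a torsor under a locally profinite group over an open substack. Hence the truncation of $W$ is open over $\XX$, and therefore so is $Z$. By Lemma \ref{lemtop}(1) it remains to prove that the fiber $W_x$ over a geometric point is connected. We may assume that $x$ is defined over $C$.

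\emph{Step 3: the fibers.} Write $D=\sum m_y\,y$, and let $\alpha_y\in I$ be the root attached to $y$. Every $\Gamma$-orbit in $I$ contains some $\alpha_y$. By \eqref{eqR}, $\RR$ consists of an $R_M$-bundle and an $R_{M'}$-bundle with a common $H$-bundle $\HH$. Modify the second one by $\alpha^\vee(\xi)$, and call its new $H$-bundle $\HH'$. We now have an $R_M$-reduction of $\FF$, an $R_{M'}$-reduction of $\FF'$, and a modification $\HH\dashrightarrow\HH'$ of type $m_y\alpha_y^\vee$ at $y$ which induces $x$. Let $V$ be the space of these data.

The map $W_x\to V$ is a v-cover with connected fibers. To see this, note that a point of a fiber consists of three successive choices: $\xi$, a trivialization of $\HH$ over $\widehat D$ in which the modification is $\alpha^\vee(\xi)$, and lifts of the resulting trivializations of $\HH$ and $\HH'$ to the two reductions. Each choice is a torsor under a connected group, namely an extension of a connected algebraic group by a group which as a v-sheaf is a product of copies of $B_{\rm dR}^+$. So it suffices to treat $V$.

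We have $H^\ab=M^\ab\times_{N^\ab}M'^{\,\ab}$. Hence $\iota$, $\iota'$ and $x$ identify the determinants of $\HH$ and $\HH'$ with fixed $H^\ab$-bundles $d$ and $d'$. Let $\Hk$ be the Hecke stack of the given type between $\BB_H(d)$ and $\BB_H(d')$. It is smooth over both. The map $V\to\Hk$ is open, being composed of a torsor under a locally profinite group, an open immersion, and base changes of $\Bun_{R_M}\to\Bun_H$ and $\Bun_{R_{M'}}\to\Bun_H$. So the locus in $V$ where $\HH$ and $\HH'$ are both semistable is dense. From now on let $\HH$ and $\HH'$ denote the semistable points of $\BB_H(d)$ and $\BB_H(d')$. This locus is the quotient
\begin{equation}\label{eqV}
\big(\Red_M\times\Sht\times\Red_{M'}\big)\big/\big(\Aut^1(\HH)\times\Aut^1(\HH')\big).
\end{equation}
Here $\Red_M$ is the space of $R_M$-reductions of $\FF$ with Levi bundle $\HH$, $\Red_{M'}$ is the space of $R_{M'}$-reductions of $\FF'$ with Levi bundle $\HH'$, and $\Sht$ is the space of modifications $\HH\dashrightarrow\HH'$. In each case the map on determinants is prescribed.

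The modification involves only coroots from $I$. Therefore, for $\alpha\in\Delta_M\setminus\Delta_H$ the coefficient of $\alpha^\vee$ in $\nu(\FF)-\nu(\HH)$ is $\theta_\alpha$. Likewise, for $\alpha\in\Delta_{M'}\setminus\Delta_H$ its coefficient in $\nu(\HH')-\nu(\FF')$ is $\theta_\alpha$. Thus Proposition \ref{propred} applies to $\Red_M$ and $\Red_{M'}$, and Lemma \ref{lemsht} applies to $\Sht$.

It follows that the set of components of the triple product in \eqref{eqV} is a product over the simple factors $H_j$ of $H^\der$. Let $J_j$ and $J_j'$ be the corresponding factors of $\Aut^1(\HH)$ and $\Aut^1(\HH')$. The contribution of $H_j$ is the product of
\begin{itemize}
\item a $J_j$-torsor, if $H_j$ is a factor of $M^\der$,
\item a $J_j'$-torsor, if $H_j$ is a factor of $M'^{\,\der}$,
\item a $(J_j,J_j')$-bitorsor, if no root of $I$ is adjacent to the diagram of $H_j$.
\end{itemize}
The group $J_j\times J_j'$ acts transitively on the product of any two of these. If all three were present, then $H_j$ would be a simple factor of $G^\der$ contained in $M$ and in $M'$. Then $\theta_\alpha$ would vanish for its simple roots, contrary to our assumption. Hence \eqref{eqV} is connected.
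\end{proof}

\section{The Hodge-Newton irreducible case}\label{sec5}

\begin{proof}[Proof of Proposition \ref{propred}]
We use induction on the semisimple rank of $G$, and for fixed $G$ on the number of $\Gamma$-orbits in $\Delta\setminus\Delta_M$. Put $Y=\Red^\delta(\EE,\FF)$, $J=\Aut^1(\EE)$ and $\theta=\nu(\FF)-\nu(\EE)$.

\emph{Step 1: reduction to maximal $M$.} We enlarge $M$ as in Section 2 of \cite{GL}. Assume that $M$ is not maximal. For an invariant scalar product we have $0<(\theta,\theta)=\sum_{\alpha\notin\Delta_M}\theta_\alpha(\alpha^\vee,\theta)$. So $\langle\alpha,\theta\rangle>0$ for some $\alpha\notin\Delta_M$. Let $M_1\ne G$ be given by $\Delta_{M_1}=\Delta_M\cup\Gamma\alpha$, and let $\FF_1$ be the semistable $M_1$-bundle with the same $M_1^\ab$-bundle as $\FF$.

The vector $\nu(\FF)$ is $M_1$-dominant, with centralizer $M$ in $M_1$. Hence the $(P_M\cap M_1)$-bundles with Levi bundle $\FF$ form one of the charts of $\Bun_{M_1}$. As $\Bun_{P_{M_1}}\to\Bun_{M_1}$ is smooth, the map $Y\to\Bun_{M_1}$ is open. So the locus where the $M_1$-bundle is semistable is dense in $Y$. It is equal to
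$$\big(\Red^\delta(\EE,\FF_1)\times\Red^{\rm id}(\FF_1,\FF)\big)/\Aut^1(\FF_1).$$
By induction the first factor is connected, and $\Aut^1(\FF_1)$ is transitive on the components of the second. Thus $Y$ is connected.

From now on $M$ is maximal. Then $\nu(\FF)$ is dominant with centralizer $M$, and $\theta_\alpha>0$ for all $\alpha\in\Delta$. The space $Y$ is a $J$-torsor over the semistable locus $\MM^\sst$ of a chart $\MM$. This locus is connected by Lemma \ref{lempur}(1) and Lemma \ref{lemtop}(2). We have $J=G_0(E)$ for an inner form $G_0$ of $G^\der$.

\emph{Step 2: $G_0$ is isotropic.} Choose a proper parabolic subgroup of $G_0$, with unipotent radical $U$, and a Levi factor. They define a reduction of $\EE$ to a semistable $M'$-bundle $\FF'$, with $M'\ne G$ and $\nu(\FF')=\nu(\EE)$. By induction Proposition \ref{propZ} applies to $\FF$ and $\FF'$, so $Z$ is connected.

The Lie algebra of the unipotent radical of $Q_{M'}$, twisted by $\FF'$, is semistable of slope zero. Hence every $Q_{M'}$-bundle with Levi bundle $\FF'$ is v-locally isomorphic to $\QQ=\FF'\times^{M'}Q_{M'}$, and the isomorphisms form a $U(E)$-torsor (\cite{FS}, II.3.4). Thus the locus in $Y$ of reductions nearly transversal to $\QQ$ is a $U(E)$-torsor over $Z$. It is dense by Lemma \ref{lemdense}, so $[Y/U(E)]$ is connected.

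Let $K$ be an open pro-$p$ subgroup of the kernel of $\Aut(\FF)\to G^\ab(E)$. Then $Y/K$ is a fiber of the smooth map $[\MM/K]\to\BB_G(\det\EE)$. So its components are open, and the stabilizer $J_0\subset J$ of a component is open. As $U(E)$ permutes the components transitively, we have $U(E)J_0=J$. Since $U(E)$ is not cocompact in $J$, the group $J_0$ is not compact. But by a theorem of Tits, every proper open subgroup of a simply connected isotropic simple group over a local field is compact (\cite{Pr}, together with \cite{PR}). So $J_0=J$, and $Y/K$ is connected. We conclude by Lemma \ref{lemtop}(2).

\emph{Step 3: $G_0$ is anisotropic.} Then $G_0$ is a restriction of scalars of $SL_1(\mathsf D)$ for a division algebra $\mathsf D$ (\cite{BT}). After replacing $E$ by a finite extension, $Y$ is the space of exact sequences
$$0\to\VV'\to\VV\to\VV''\to0$$
with prescribed determinant. Here $\VV$ is stable of rank $n$ and slope $\mu$, and $\VV'$ and $\VV''$ are semistable of slopes $\mu'<\mu<\mu''$. Let $Y^\sharp$ be the space of all such sequences. It carries commuting actions of $A'=\Aut(\VV')$, $A=\Aut(\VV)=\mathsf D^\times$ and $A''=\Aut(\VV'')$.

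Let $K\subset A$ be a normal compact open subgroup. The space $Y^\sharp/K$ is \'etale over $\MM^\sst$, which is smooth and connected. So $\Pi=\pi_0(Y^\sharp/K)$ is discrete, and $A$ acts transitively on it. We claim that $A'$ and $A''$ do so too.

Let $r$ be the rank of $\VV'$, and let $W\subset\BC(\VV'^\vee\otimes\VV)$ be the open set of embeddings as a subbundle. The ambient space has dimension $e=rn(\mu-\mu')$. A non-injective map factors through one of finitely many bundles $\mathcal I$ of rank $s<r$ with slopes in $[\mu',\mu]$. The maps $\VV'\to\mathcal I\to\VV$ form a space of dimension at most
$$rs(\mu(\mathcal I)-\mu')+sn(\mu-\mu(\mathcal I))\le sn(\mu-\mu')<e.$$
An injective map outside $W$ extends to an injection $\VV_1\to\VV$, where $\VV_1/\VV'$ has length one. The bundles $\VV_1$ form a family of dimension $r$, and $\VV_1^\vee\otimes\VV$ has non-negative slopes and degree $e-n$. As $r<n$, Lemma \ref{lempur}(2) shows that $W$ is connected.

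The stack $[W/A]$ is open in the stack of all extensions of a bundle of rank $n-r$ by $\VV'$. So the cokernel map $[W/K]\to\Bun_{GL_{n-r}}$ is smooth. Its semistable locus is $[Y^\sharp/K\times A'']$, and this is connected by Lemma \ref{lempur}(1). Hence $A''$ is transitive on $\Pi$. By duality so is $A'$.

Of two commuting transitive permutation groups, each is the centralizer of the other. So the image of $A$ in the symmetric group of $\Pi$ lies in the image of $A''$. It also commutes with this image, and hence is abelian. Thus $J=SL_1(\mathsf D)=[\mathsf D^\times,\mathsf D^\times]$ acts trivially on $\Pi$. Now $Y/(K\cap J)$ is open and closed in $Y^\sharp/K$, and $J$ is transitive on its components. So it is connected, and Lemma \ref{lemtop}(2) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Fix $\delta$, and let $Z$ be the stack of Section \ref{sec4} for $\FF=\FF_b$ and $\FF'=\FF_{b'}$. It is connected by Propositions \ref{propred} and \ref{propZ}. Let $\QQ$ be the Harder-Narasimhan reduction of $\EE_{b'}$. The Lie algebra of the unipotent radical of $Q_{M_{b'}}$, twisted by $\FF_{b'}$, has positive slopes. So every $Q_{M_{b'}}$-bundle with Levi bundle $\FF_{b'}$ is v-locally isomorphic to $\QQ$. The isomorphisms form a torsor under a successive extension of positive Banach-Colmez spaces, which is connected. The locus in $\Red^\delta(\EE_{b'},\FF_b)$ of reductions nearly transversal to $\QQ$ is such a torsor over $Z$. It is therefore connected, and it is dense by Lemma \ref{lemdense}. Finally, this fiber surjects onto $\MM_b^{b'}$, because $G_{b'}(E)\to G^\ab(E)$ is surjective.
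\end{proof}

\section{The Hodge-Newton decomposition}\label{sec6}

We use the notation of Section \ref{sec12}, and put $M=M_b$, $P=P_M$, $Q=Q_L$ and $H=M\cap L$.

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $N$ be the Levi subgroup generated by $M$ and $L$. We have $\theta_\alpha=0$ for $\alpha\notin\Delta_N$, so $\FF_b$ and $\FF_{b'}$ induce isomorphic $N^\ab$-bundles. As $H^\ab=M^\ab\times_{N^\ab}L^\ab$, there is a semistable $H$-bundle $\HH$ with the $M^\ab$-bundle of $\FF_b$ and the $L^\ab$-bundle of $\FF_{b'}$. Its slope is $\nu_b$, because $\theta_\alpha=0$ on $\Delta_0$. So it is unique up to isomorphism and induces $\FF_b$. By definition, $Q_b(E)$ is the automorphism group of $\HH\times^H(M\cap Q)$.

Let $\EE_L$ and $\QQ$ be the $L$-bundle and the $Q$-bundle induced by $\FF_{b'}$. We claim that every geometric point $\PP$ of $Y(b',b)$ is everywhere transversal to $\QQ$. Choose a $\Gamma$-invariant element $\lambda$ of the root lattice which is a positive combination of the fundamental weights of all the roots in $\Delta_0$. Let $V$ be the Weyl module of highest weight $\lambda$. The reduction $\QQ$ defines a line subbundle $\mathcal L\subset V(\EE_{b'})$ of degree
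$$\langle\lambda,\nu_{b'}\rangle=\langle\lambda,\nu_b\rangle.$$
The reduction $\PP$ defines a filtration of $V(\EE_{b'})$ with semistable graded pieces of increasing slopes, and the last quotient has slope $\langle\lambda,\nu_b\rangle$. The map from $\mathcal L$ to this quotient is non-zero, since all other pieces have smaller slope. It then vanishes nowhere, by semistability. So if $PwQ$ is the relative position at some point, we have $\langle w\lambda,\nu_b\rangle=\langle\lambda,\nu_b\rangle$. This forces $w$ to lie in the product of the Weyl groups of $M$ and $L$, which proves the claim.

By \eqref{eqR}, a point of $Y(b',b)$ therefore gives an $(M\cap Q)$-reduction of $\FF_b$, an $(L\cap P)$-reduction of $\EE_L$, and an isomorphism of their $H$-bundles. As in the proof of Theorem \ref{thm1}, $Y(b',b)$ is a torsor under a connected group over the space of these data. The common $H$-bundle has slope $\nu_b$. It is semistable, since otherwise its Harder-Narasimhan reduction would destabilize $\FF_b$. So it is locally isomorphic to $\HH$. The unipotent radical of $M\cap Q$, twisted by $\HH$, has slope zero. Hence the possible reductions of $\FF_b$ form the set $G_b(E)/Q_b(E)$. We obtain a v-cover with connected fibers
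$$Y(b',b)\longrightarrow G_b(E)\times^{Q_b(E)}\Red(\EE_L,\HH),$$
where the last space is formed for the group $L$.

Next we show that on each simple factor of $L^\der$ the $\theta_\alpha$ are all positive or all zero. This is the argument of \cite{CKV}, Section 2.5. Let $\alpha\in\Delta_L$ with $\theta_\alpha=0$. Then $\langle\alpha,\nu_{b'}\rangle=0$, so
$$0\le\langle\alpha,\nu_b\rangle=\sum_{\beta\neq\alpha}\theta_\beta\langle\alpha,\beta^\vee\rangle\le0.$$
Hence $\langle\alpha,\nu_b\rangle=0$, and $\theta_\beta=0$ for all neighbours $\beta$ of $\alpha$. The assertion follows by going along the diagram. We also see that $H$ and $M_{b'}$ surject onto $\overline L$.

The $\overline L$-bundles induced by $\HH$ and $\FF_{b'}$ are semistable with the same determinant, hence isomorphic. This gives a map $\Red(\EE_L,\HH)\to\overline J$. Its fibers are the fibers in Theorem \ref{thm1} for the quotient of $L$ by the simple factors outside $L^+$, so they are connected. The kernels of $H\to\overline L$ and $M_{b'}\to\overline L$ are extensions of induced tori by simply connected groups. Their inner forms have trivial $H^1$ over $E$ (\cite{BT}). So $Q_b(E)$ and $G_{b'}(E)$ surject onto $\overline J$. In particular the map to $\overline J$ is a v-cover, and the first assertion follows. The second is obtained by dividing by $\Aut(\EE_{b'})$.
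\end{proof}

\begin{proof}[Proof of Corollary \ref{corglue}]
By Theorem \ref{thm2}, the right hand side of \eqref{eqstalk} consists of the $K$-invariant and $G_{b'}(E)$-equivariant maps $G_b(E)\times^{Q_b(E)}\overline J\to\rho$. Such a map takes values in $\rho^{J^+}$, and it is the same as a $K$-invariant vector of the induced representation. Now let $K$ shrink.
\end{proof}

Theorem \ref{thm2} also shows that the hypothesis of Theorem \ref{thm1} cannot be weakened. If some $\theta_\alpha$ vanishes, then $\overline L\neq G^\ab$, the map $\overline J\to G^\ab(E)$ has a non-trivial kernel, and the fibers of the determinant are disconnected. For example, let $\EE_b=\oo(1)\oplus\oo^2$ and $\EE_{b'}=\oo(1/2)\oplus\oo$. Then $\MM_b=H^1(\oo(-1))\otimes_EE^2$, and $\MM_b^{b'}$ is the set of tensors of rank one. It has one branch for each point of $\mathbb P^1(E)$.

\end{document}
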